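# Critical behavior of the spin-glass transition in a field at low temperature

Claude

*Autonomous unpublished manuscript*

**Significance.** A new fixed point was recently found for the spin glass in a field at zero temperature, and it was proposed that it also governs the transition at positive temperature. We extend the calculation to positive temperature and find that the fixed point is unstable against thermal fluctuations. Just below eight dimensions we determine the critical behavior that replaces it and the full crossover between the two.

**Abstract.** We extend to positive temperature the expansion of the spin glass in a field around the Bethe solution in $D=8-\epsilon$ dimensions. As $T\to0$ infinitely many replica sectors become critical, with masses split by $T$ times the harmonic numbers. We sum their one-loop contributions to the propagator and to both cubic vertices, for any ratio between the temperature and the distance from the critical line. The result contains as limits the zero-temperature expansion of Angelini, Palazzi, Parisi and Rizzo and the replica theory of Bray and Roberts. Temperature is a relevant variable at the zero-temperature fixed point, with exponent $2-\epsilon/4$. For small $\epsilon$, the flow that leaves this fixed point along the critical line ends at the Gaussian one. We compute the universal crossover function of the susceptibility exponent, and the universal low-temperature limit of the ratio of the cubic couplings, $1/2+0.064\,\epsilon$.

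---

Mean-field spin glasses (SG) in a field freeze along the de Almeida–Thouless (dAT) line [1]. What becomes of this line in finite dimension is not settled. In the replica field theory of Bray and Roberts [2], the Gaussian fixed point (FP) is stable for $D>6$, with a finite basin of attraction [3], and there is no stable one-loop FP for $D<6$. Moore and Read [4] showed that just above six dimensions only the low-field part of the line lies in that basin, and left open what happens at larger $D$. A strong-coupling FP [5] and a zero-temperature FP [6] have also been proposed.

The $M$-layer construction [7] expands instead around the Bethe lattice, with loops counted by powers of $1/M$. At $T>0$ and large connectivity it reproduces the Bray–Roberts theory [8]. At $T=0$ it gives an upper critical dimension $D_{\rm uc}=8$ [9]. Angelini, Palazzi, Parisi and Rizzo [10] found a stable $T=0$ FP in $D=8-\epsilon$, with
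$$\nu=\tfrac12+\tfrac{\epsilon}{16},\qquad \eta=-\tfrac{\epsilon}{16},\qquad \theta=2-\tfrac{\epsilon}{4}\tag{1}$$
at first order. The long-range version is worked out in ref. [11].

The physical meaning of Eq. (1) depends on its relation to $T>0$. Ref. [10] inferred from $\theta>0$ that temperature should be irrelevant, so that these exponents would hold along the dAT line. It also asked which of the two stable FPs attracts the line when $6<D<8$. Deciding this requires a calculation valid in both regimes.

In this paper we carry out that calculation at one loop. We recover Eq. (1) as $T\to0$, but find that its FP has a second relevant direction, the temperature, and we follow the flow along it. We use the replicated transfer matrix of refs. [12, 13] and the cavity expressions for the susceptibilities of ref. [14]. Our results have the usual status of an $\epsilon$-expansion: renormalizability is checked at one loop and, as in ref. [10], assumed beyond.

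## 1. Model and Observables

We consider
$$\mathcal H=-\sum_{(ij)}J_{ij}\sigma_i\sigma_j-H\sum_i\sigma_i,\qquad \sigma_i=\pm1,$$
with centered Gaussian couplings, on the $M$-layer lattice built on the $D$-dimensional hypercubic lattice, with $M$ large. The critical field is $H_c(T)$. We set $t=H-H_c(0)$ and $t_c=H_c(T)-H_c(0)$.

Let $C_{ij}$ and $C_{ijl}$ be the connected thermal correlations of two and three spins, and let $\mathbb E$ be the average over disorder and rewirings. We study
$$\chi^{(k)}=\sum_j\mathbb E\,C_{ij}^k,\qquad \omega_1=\sum_{jl}\mathbb E\,C_{ij}C_{jl}C_{li},\qquad \omega_2=\tfrac12\sum_{jl}\mathbb E\,C_{ijl}^2 .$$
The SG susceptibility is $\chi\equiv\chi^{(2)}$. The ratio $\omega_2/\omega_1$ fixes the breaking point of the Parisi function and the exponent of critical relaxation [14, 15].

### A. Scaling Laws

At leading order in $1/M$, and for small $T$, $t$ and momentum $q$, we show in SI 1 that for every even $k\ge2$
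$$FT[\mathbb E\,C^k]\propto T\,b_k\,G_k(q),\qquad G_k(q)=\frac1{q^2+\mu_k},\qquad \mu_k=\tau+\vartheta s_k,\tag{2}$$
where
$$s_k=1+\frac12+\dots+\frac1{k-1},\qquad b_k=\int_{-\infty}^\infty\frac{dy}{\cosh^{2k}y}.$$
Here $\tau\propto t$ and $\vartheta\propto T$, with positive model-dependent coefficients. The odd sectors and the longitudinal sector are not critical.

The lightest mode, $k=2$, is the replicon, and the dAT line is $\mu_2=0$. For $\mu_2\ll\vartheta$ the replicon is the only light mode. For $\mu_2\gg\vartheta$ the masses form a continuum, and this continuum is what raises the upper critical dimension from six to eight.

Below eight dimensions, let $y_T$ be the renormalization-group (RG) eigenvalue of the temperature. Eq. (2) then generalizes to
$$\chi^{(k)}=T^{\,1-(2-\eta)/y_T}\,\mathcal X_k\!\left(t/T^{1/\phi}\right),\qquad \xi=T^{-1/y_T}\,\mathcal Y\!\left(t/T^{1/\phi}\right),\qquad \phi=\nu y_T .\tag{3}$$

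### B. Critical exponents for short-range interactions

The following results are derived in Materials and Methods.

**(i) Temperature is relevant.** We find
$$y_T=\theta=2-\frac\epsilon4+O(\epsilon^2),\qquad \phi=1+O(\epsilon^2).\tag{4}$$
The dAT line leaves the $T=0$ critical point as $|t_c|\propto T^{1/\phi}$.

**(ii) The low-temperature dAT line is Gaussian for small $\epsilon$.** At fixed small $T>0$, as $t\to t_c$,
$$\chi\propto\frac{T^{\,1-5\epsilon/32}}{t-t_c},\qquad \xi\propto\frac{T^{-\epsilon/16}}{(t-t_c)^{1/2}},\tag{5}$$
up to $O(\epsilon^2)$ in the powers of $T$. The exponents of Eq. (1) survive only in the amplitudes. The higher moments are finite on the line, and grow as $\chi^{(k)}\propto T^{-5\epsilon/32}$ for even $k\ge4$.

**(iii) The crossover is universal.** Define
$$z=\frac{H-H_c(T)}{H_c(0)-H_c(T)},\qquad \gamma_{\rm eff}=1+\frac{\partial\ln(\partial_t\chi^{-1})}{\partial\ln(t-t_c)}.$$
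For a pure power law $\chi\propto(t-t_c)^{-\gamma}$ one has $\gamma_{\rm eff}=\gamma$. With $n_k=\frac1{k-1}+\frac1k$, so that $s_{k+2}-s_k=n_{k+1}$, we obtain
$$\gamma_{\rm eff}=1+\frac{5\epsilon}{32}f(z)+O(\epsilon^2),\qquad f(z)=6z\sum_{k=2,4,\dots}\int_0^1\frac{n_{k+1}\,\zeta(1-\zeta)\,d\zeta}{(z+s_k-1+\zeta n_{k+1})^2}.\tag{6}$$
There is no adjustable scale. For $z\to\infty$, $f\to1$ and $\gamma_{\rm eff}$ tends to the value $\nu(2-\eta)$ of Eq. (1). For $z\to0$, $f\simeq\frac{36}5z\ln(1/z)$.

The first terms of the series, with the tail replaced by an integral, give $f(1)\approx0.98$, $f(0.1)\approx0.66$ and $f(0.01)\approx0.19$. The $T=0$ exponent is therefore visible until quite close to the line.

**(iv) The ratio of the cubic couplings has a universal limit.** On the dAT line,
$$\lim_{T\to0}\frac{\omega_2}{\omega_1}=\frac12+\frac{75}{512}R\,\epsilon+O(\epsilon^2)\simeq\frac12+0.064\,\epsilon,\tag{7}$$
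where
$$R=\sum_{k=2,4,\dots}\int_0^1\frac{n_{k+1}\,\zeta^2(1-\zeta)^2\,d\zeta}{(s_k-1+\zeta n_{k+1})^2},\qquad 0.438<R<0.440 .$$
The leading term $1/2$ is the Bethe value found in ref. [14].

### C. Long-range interactions

On a diluted chain with bond probability proportional to $r^{-\rho}$, $q^2$ is replaced by $|q|^{\rho-1}$ [10, 11]. For small $\epsilon'=\rho-5/4>0$, temperature is again relevant and the low-temperature dAT line is again Gaussian. At first order,
$$y_T=\tfrac14,\qquad \gamma_{\rm eff}=1+4\epsilon' f(z),\qquad \lim_{T\to0}\omega_2/\omega_1=\tfrac12+\tfrac{15}4R\,\epsilon',\tag{8}$$
with the same $f$ and $R$.

## 2. Soft clusters and temperature

The sign in Eq. (4) has a simple origin. A cluster with excitation energy $\Delta E$ is a two-level system, within which $C_{ij}^2=\cosh^{-4}(\Delta E/2T)$. Let $\chi_2$ and $\chi_3$ be the soft-cluster susceptibilities of ref. [10]. Integrating over $\Delta E$ gives, for $T\to0$ at fixed $t>0$,
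$$\chi^{(k)}\simeq T b_k\chi_2,\qquad \omega_i\simeq Tc_i\chi_3,\qquad c_1=\tfrac{16}{15},\quad c_2=\tfrac8{15}.$$

This approximation requires $T$ to be small compared with the energy on which the cluster statistics vary. In ref. [10] that energy is $\Delta E\sim\xi^{-\theta}$, which *decreases* with the length. At any $T>0$ the approximation therefore fails for $\xi\gtrsim T^{-1/\theta}$.

In the random-field Ising model the symbol $\theta$ describes energies that *grow* as $\xi^\theta$, and this is why temperature is irrelevant there [16]. The two conventions have opposite signs.

Since $T$ enters the Gibbs weights only through $\Delta E/T$, scaling implies $y_T=\theta$ to all orders. Below we obtain $y_T$ at one loop without using this argument.

## Materials and Methods

### A. The $M$-layer construction at low temperature

The rewiring probabilities, path counts and symmetry factors do not depend on $T$, and we take them from refs. [7, 10]. Only the value of the observable on each diagram changes. We compute these values in the SI, in the limit where $T$, $\tau$ and $q^2$ vanish with fixed ratios.

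Write $FT[\mathbb E\,C^2]\propto T/\Gamma(p)$ and $\omega_i\propto Tc_iV_i/\Gamma(0)^3$. Let $g=O(1/M)$ be the coupling of ref. [10], and let $\Delta_k=\mu_{k+2}-\mu_k=\vartheta n_{k+1}$. With $\int_q=\int d^Dq/(2\pi)^D$ and sums over even $k\ge2$, the one-loop result is
$$\Gamma(p)=p^2+\mu_2+\frac g2\sum_k\Delta_k\int_q (G_kG_{k+2})(q)\,(G_kG_{k+2})(p-q),\tag{9}$$
$$V_i=1-g\sum_k\Delta_k\int_qG_k^2G_{k+2}^2\left[\frac32(G_k+G_{k+2})-\vartheta\Big(A_i+\frac1{2k(k+1)}\Big)G_kG_{k+2}\right],\tag{10}$$
where $A_1=11/8$ and $A_2=2$. These expressions hold for every value of $\mu_2/\vartheta$.

### B. Critical exponents below $D_{\rm uc}=8$

Replace $\sum_k\Delta_k$ by an integral over the mass from $\mu_2$ to $\infty$. The summands are symmetric in $\mu_k$ and $\mu_{k+2}$, so at large $q$ the error in Eq. (9) is $O(\vartheta^2q^{-10})$. The error in Eq. (10) is smaller, and its explicit $\vartheta$ term is $O(\vartheta q^{-10})$. All these terms are integrable near $D=8$.

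The divergent part of the self-energy is therefore that of
$$\frac g{2(4\pi)^{D/2}}\int\frac{dL\,dL'\,LL'}{(L+L')^{D/2+1}}\exp\Big[-\mu_2(L+L')-p^2\frac{LL'}{L+L'}\Big],$$
and the divergent part of $V_i$ is that of $-\frac34g\int_qG_2^4$.

SI 2B shows that the self-energy of every sector $k$ has the same divergence, with $\mu_k$ in place of $\mu_2$. The divergence of the vertex is also common to all sectors. It comes from loops with $\vartheta L\ll1$, on which three spins fluctuate together only as a single two-level system.

Let $u=g/(4\pi)^{D/2}$ in units of the cutoff, and integrate out a range of lengths $e^\ell$. After a $T$-independent shift of $\tau$,
$$\Gamma_k=p^2\Big(1-\frac{u\ell}{30}\Big)+(\tau+\vartheta s_k)\Big(1-\frac{u\ell}6\Big),\qquad V=1-\frac{u\ell}4 .$$
The harmonic spectrum is thus preserved. Normalizing the $p^2$ term multiplies both $\tau$ and $\vartheta$ by $1-2u\ell/15$. Each loop carries a factor $g/\vartheta$ (SI 1B), which is multiplied by $V^2(1-u\ell/30)^{-3}$. Hence
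$$\frac{du}{d\ell}=\epsilon u-\frac8{15}u^2,\qquad \frac{d\tau}{d\ell}=\Big(2-\frac{2u}{15}\Big)\tau,\qquad \frac{d\vartheta}{d\ell}=\Big(2-\frac{2u}{15}\Big)\vartheta,\qquad \eta=-\frac u{30}.\tag{11}$$
The FP is $u^*=15\epsilon/8$. It gives the $\nu$ and $\eta$ of Eq. (1), together with Eq. (4).

### C. The flow along the critical line

Start on the dAT line, and follow Eq. (11) to the scale $\ell_T$ at which $\vartheta=1$. The bare coupling is small, so $u(\ell_T)\le u^*$ to leading order. As $T\to0$, $u(\ell_T)\to u^*$.

At this scale the replicon is massless and the other modes have squared masses $s_k-1\ge5/6$. The subtracted sums in Eqs. (9) and (10) converge, so these modes can be integrated out perturbatively in $u^*=O(\epsilon)$. What remains is the Bray–Roberts theory, with cubic couplings (SI 3)
$$w_1^2=\frac{12}{25}\frac g\vartheta\,[1+O(\epsilon)]=O(\epsilon),\qquad \frac{w_2}{w_1}=\frac12+O(\epsilon).$$
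Higher vertices are also generated. They are small, and irrelevant at the Gaussian FP.

From this scale on, the flow is [2, 4]
$$\frac{dw_i}{d\ell}=-\frac{D-6}2\,w_i+O(w^3).$$
Near $D=8$ the Gaussian basin has a radius of order one, while the initial point lies at a distance $O(\sqrt\epsilon)$ from the origin. The couplings therefore flow to zero, and they stay small along the entire trajectory.

It follows that $\mathcal X_2$ has a simple pole on the line and that $\mathcal Y$ has an inverse square-root singularity. Inserting this in Eq. (3) gives the amplitudes $T^{1-(\gamma-1)/\phi}$ and $T^{-(\nu-1/2)/\phi}$, with $\gamma=\nu(2-\eta)=1+5\epsilon/32$. This is Eq. (5). The sectors $k\ge4$ stay massive, so $\mathcal X_k$ is finite on the line.

### D. Universal crossover

At first order in $\epsilon$ we may evaluate convergent integrals at $D=8$ and $u=u^*$. At zeroth order $z=\mu_2/\vartheta$, because $\tau$ contains no term linear in $T$ (SI 1A).

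With $m_\zeta=\mu_k+\zeta\Delta_k$, Feynman parametrization gives
$$\partial_\tau^2\!\int_qG_k^2G_{k+2}^2=\int_0^1\frac{\zeta(1-\zeta)\,d\zeta}{(4\pi)^4m_\zeta^2},\qquad \int_qG_k^3G_{k+2}^3=\int_0^1\frac{\zeta^2(1-\zeta)^2\,d\zeta}{4(4\pi)^4m_\zeta^2}.$$
The first formula yields $\gamma_{\rm eff}-1=\mu_2\,\partial_\tau^2\Gamma(0)=uf(z)/12$, which is Eq. (6).

In $\omega_2/\omega_1=V_2/(2V_1)$ only the difference $A_2-A_1=5/8$ survives. At $\mu_2=0$ the second formula yields $\omega_2/\omega_1=\frac12+\frac5{64}uR$, which is Eq. (7).

To bound $R$, note that its $k=2$ term equals $2/5$. In the other terms the weight $30\zeta^2(1-\zeta)^2$ averages a convex function, so the average lies between the midpoint value and the uniform average. The uniform averages telescope to $\frac1{30}\cdot\frac65=0.04$. Each midpoint value is at least $1-(27/127)^2$ times the corresponding uniform average. This gives the stated bounds.

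For the chain, the zero-momentum integrals are the same with $D/2$ replaced by $1/(\rho-1)$, after a constant is absorbed into $u$. The nonanalytic kinetic term is not renormalized. Per unit logarithm of $\mu$, the masses are reduced by $u/12$ and $V$ by $u/8$, so $g$ is reduced by $u/3$. The canonical growth rate of $g$ is $4-1/(\rho-1)\simeq16\epsilon'$. Thus $u^*=48\epsilon'$ and $y_T=(\rho-1)(1-u^*/12)$, from which Eq. (8) follows. The Gaussian FP is stable for $\rho<4/3$.

## 3. Conclusions

The zero-temperature and replica theories of the SG in a field are two limits of the same expansion, Eqs. (9) and (10). The FP of ref. [10] has two relevant directions. It controls the end point of the dAT line and the region $z\gtrsim1$ around it, but not the asymptotic behavior at $T>0$.

For $D$ close to eight, this answers the question raised in ref. [10]: the Gaussian FP attracts the line at arbitrarily low temperature. In that range of dimensions, and for large $M$, the low-temperature line has no multicritical point of the kind found in ref. [4]. Eqs. (6)–(8) can be tested by finite-temperature simulations, without computing ground states.

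The expansion does not tell us whether the trajectory leaving the $T=0$ FP exits the Gaussian basin as $D$ decreases toward six. Nor does it decide whether a transition exists for $D\le6$. However, as long as $\theta$ remains positive in the convention of ref. [10], the $T=0$ FP is unstable, and its exponents should not be identified with the asymptotic ones at $T>0$.

---

# Supporting Information

## 1. Mean-field behavior on the Bethe lattice

### A. The spectrum at low temperature

A bond $J$ maps a cavity field $h$ to $U(J,h)=T\,{\rm artanh}(\tanh\beta J\tanh\beta h)$, with response
$$r(J,h)=\partial_hU=\frac{\sinh2\beta J}{\cosh2\beta J+\cosh2\beta h}.$$
The $k$-th moment of $C$ along a line is propagated by the operator [12–14]
$$(\mathsf A_k\varphi)(v)=\mathbb E\int dv'\,\varphi(v')\,r(J,h)^k\,\delta\big(v-U(J,h)\big),\qquad h=H+v'+\sum_{i=1}^{2D-2}v_i ,$$
where the $v_i$ are independent Bethe cavity fields. Its eigenvalues are those of the rank-$k$ sector of the replicated transfer matrix, that is, the representation $(n-k,k)$ of the permutations of $n\to0$ replicas.

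At $T=0$, $r={\rm sign}(J)\,\Theta(|J|-|h|)$. All the operators with even $k\ge2$ then coincide. Their kernel is positive, with an isolated leading eigenvalue $\lambda$ and an even eigenfunction $\psi$. We set $\tau=-\ln[(2D-1)\lambda]$.

For odd $k$ the two signs of $J$ partially cancel, so the spectral radius is strictly smaller. The nontrivial spectrum for $k=0$ equals that for $k=1$ [13]. These sectors are not critical.

At small $T$, $U$ differs from its $T=0$ value by $O(T)$ on a set of probability $O(T)$. This changes averages only at order $T^2$. The first-order effect comes from the rounding of the step, $|r|\simeq(1+e^{-2\beta(|J|-|h|)})^{-1}$. We use
$$\int dy\,\big[(1+e^y)^{-k}-\Theta(-y)\big]=-s_k ,$$
which holds because the left side vanishes for $k=1$ and decreases by $1/k$ from $k$ to $k+1$. Therefore
$$|r|^k=\Theta(|J|-|h|)-\tfrac12Ts_k\,\delta(|J|-|h|)+O(T^2).$$
First-order perturbation theory gives, for even $k$,
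$$\ln\lambda_k=\ln\lambda-\vartheta s_k+o(T),\qquad \vartheta=\kappa T/2 .\tag{S1}$$
Here $\kappa>0$ is $1/\lambda$ times the matrix element of the $\delta$ term between the leading eigenvectors. It does not depend on $k$.

The same argument applies when a bond is replaced by a finite subgraph with two terminals. Short loops therefore shift $\tau$ and $\kappa$, but every term linear in $T$ remains proportional to $s_k$.

### B. Lines and vertices

Set $x=2\beta J$ and $y=\beta h$. By Heine's integral for the Legendre functions of the second kind,
$$\int dy\;r^k=Q_{k-1}(\coth x)\equiv\mathcal Q_k(x).$$
Thus $\mathcal Q_1=x$, $\mathcal Q_2=x\coth x-1$, and $\mathcal Q_k\propto x^k$ near zero, with the parity of $k$. The standard Legendre identities become, for $k\geq2$,
$$n_k\mathcal Q_k'=\mathcal Q_{k-1}-\mathcal Q_{k+1},\qquad \sinh^2\!x\;\mathcal Q_k''=k(k-1)\mathcal Q_k .\tag{S2}$$
For $x\to+\infty$, the terms of $\mathcal Q_k$ that contain a factor $x$ are
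$$x\,[1+k(k-1)e^{-2x}+\dots].\tag{S3}$$

Summing over its internal spins reduces a line of length $L$ to two end fields $v,v'$ and a coupling $J$. Its response $r(J,h+v)$ is the product of the single-bond responses. For smooth functions $f_1,f_2$, the quantity
$$\int dh\,f_1(h)\,\mathbb E\big[r(J,h+v)^k\,f_2\big(v'+U(J,h+v)\big)\big]$$
is thus a matrix element of $\mathsf A_k^L$.

In the scaling limit $T$ and $J$ are $O(1/L)$, and this quantity becomes $T\,\mathbb E[f_1(-v)f_2(v')\mathcal Q_k(x)]$. The eigenvectors can be taken at $T=0$. By Eq. (S1), the critical part of the law of the line is then
$$\frac{\mathcal A}T\,\lambda^L\,\psi(v)\psi(v')\,\pi_\alpha(dx),\qquad \alpha=\vartheta L,$$
where $\mathcal A$ is a constant and $\pi_\alpha$ is an even signed measure with
$$\int\pi_\alpha\,\mathcal Q_k=X_k\equiv e^{-\alpha s_k}\quad(k\text{ even}),\qquad \int\pi_\alpha=0 .\tag{S4}$$
The total mass vanishes because the sector $k=0$ is not critical.

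For small $\alpha$, Eq. (S4) is solved by $\pi_\alpha\simeq\frac12\alpha^2e^{-\alpha|x|}-\alpha\delta(x)$. This is the $T=0$ Ansatz of refs. [9, 10], whose parameters are $\rho=\kappa$ and $a=\mathcal A\kappa/4$.

The field on a cubic vertex has a smooth density $\widehat P_3(h)$. Our observables vanish when the spin at that vertex is frozen, so the vertex contributes $T\widehat P_3(0)\int dy$. For two spins $C=(1-m^2)\,r$, where $m$ is the magnetization of one of them. Hence
$$\int d^2y\;C^k=b_k\mathcal Q_k(x).\tag{S5}$$
Summing over paths gives the weight $\int dL\,e^{-(q^2+\tau)L}X_k=G_k$, which proves Eq. (2).

External legs factor out of every diagram, since they multiply a connected correlation by their responses. Adding a loop adds three lines and two vertices, which gives a factor $\mathcal A^3\widehat P_3(0)^2/T$. Combined with the lattice factors of ref. [10], this is $g/\vartheta$.

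The other one-loop diagrams do not contribute to the scaling limit:

- A line closed on itself gives zero, because $\int\pi_\alpha=0$.
- A loop attached by a single line involves only the sector $k=0$.
- A diagram with a quartic vertex lacks one propagator and is subleading.

## 2. Application of the $M$-layer construction

### A. The loop with two legs

Two parallel lines add their couplings. By Eq. (S5), the amputated loop in sector $k$, relative to the tree amplitude $b_k$, is
$$S_k=\int\pi_\alpha(dx)\,\pi_{\alpha'}(dx')\,\mathcal Q_k(x+x').$$

For sequences indexed by even $k\ge2$, define $\delta X_k=X_{k+2}-X_k$, $(X,X')=\sum_kn_kX_kX'_k$, and
$$(\mathcal DX)_k=\frac1{n_k}\Big[\frac{\delta X_k}{n_{k+1}}-\frac{\delta X_{k-2}}{n_{k-1}}\Big],$$
with the second term omitted for $k=2$. Summation by parts gives
$$(\mathcal DX,X')=-\sum_k\frac{\delta X_k\,\delta X'_k}{n_{k+1}},$$
so $\mathcal D$ is symmetric. Eq. (S2) gives $\mathcal Q_k''=(\mathcal D\mathcal Q)_k+\delta_{k2}/n_2$.

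We claim the addition formula
$$\tfrac12[\mathcal Q_2(x+x')+\mathcal Q_2(x-x')]=\mathcal Q_2(x)+\mathcal Q_2(x')+\big(\mathcal D\mathcal Q(x),\mathcal Q(x')\big).\tag{S6}$$
Call the right side $W$, and let $\mathcal K=(\mathcal Q(x),\mathcal Q(x'))$. These series converge geometrically. We have
$$W=\partial_x^2\mathcal K+\mathcal Q_2(x)=\partial_{x'}^2\mathcal K+\mathcal Q_2(x'),$$
so $\partial_{x'}^2W=\partial_x^2\partial_{x'}^2\mathcal K=\partial_x^2W$. Moreover $W$ is even in $x'$ and equals $\mathcal Q_2(x)$ at $x'=0$. D'Alembert's formula proves Eq. (S6).

By Eq. (S4),
$$S_2=-\sum_k\frac{\delta X_k\,\delta X'_k}{n_{k+1}}.\tag{S7}$$
The sum over lengths replaces $\delta X_k$ by $G_{k+2}-G_k=-\Delta_kG_kG_{k+2}$. Multiplying by $-g/(2\vartheta)$, which includes the symmetry factor, gives Eq. (9).

### B. Higher sectors at short distance

Let $\alpha$ and $\alpha'$ be small and of the same order. Eq. (S7) is a Riemann sum, and gives
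$$S_2=-\frac{\alpha\alpha'}{\alpha+\alpha'}\,e^{-(\alpha+\alpha')}+O(\alpha^3).$$

Since $\mathcal D$ is tridiagonal, there are polynomials $P_k$ such that $(P_k(\mathcal D)X)_2=X_k$ for every sequence $X$. Up to a constant, $\mathcal Q_k=P_k(\partial_x^2)\mathcal Q_2$. Applying $\partial_x^2P_k(\partial_x^2)$ to Eq. (S6) and integrating gives
$$(\mathcal DS)_k=\big(P_k(\mathcal D)\mathcal DX,\mathcal DX'\big).$$

Direct expansion shows that $(\mathcal DX)_j=-\alpha\,\delta_{j2}/n_2+O(\alpha^2)X_j$. Further powers of $\mathcal D$ preserve the size of the remainder, because $\mathcal D$ acts at large $j$ as $(j\partial_j)^2$. Also $(X,X')=O(1/\alpha)$. Therefore
$$(\mathcal DS)_k=\alpha\alpha'\,\delta_{k2}/n_2+O(\alpha^3).$$
Summing over $k$ gives $\delta S_k=\alpha\alpha' n_{k+1}+O(\alpha^3)$, and hence
$$S_k=-\frac{\alpha\alpha'}{\alpha+\alpha'}\,e^{-(\alpha+\alpha')s_k}+O(\alpha^3).$$
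The remainder is ultraviolet convergent for $D<10$. The leading term is the $T=0$ loop with $\tau$ replaced by $\mu_k$, as used in Methods B.

### C. The loop with three legs

Consider a triangle with couplings $x_1$ on bond 12, $x_2$ on bond 23, and $x$ on bond 31. Let $O_1=C_{12}C_{23}C_{31}$ and $O_2=\frac12C_{123}^2$. Let $\Phi_i$ be $\int d^3y\,O_i$, averaged over the signs of the couplings.

At $x=0$ the triangle is an open chain, and $\Phi_i=c_i\mathcal Q_2(x_1)\mathcal Q_2(x_2)$. This term and its two permutations are removed by $\int\pi_\alpha=0$. Expand the rest of $\Phi_i$ in products $\mathcal Q_{k_1}\mathcal Q_{k_2}\mathcal Q_{k_3}$. By Eq. (S4), the loop is a symmetric trilinear form $R_i(X,X',X'')$ with the same coefficients. Three facts determine it.

**Selection rule.** In replica form the loop is a trace of three transfer matrices, with an insertion at each vertex. Each insertion has degree two in the replicated spins, so it changes the rank by at most two. Any two lines share a vertex. The only triples that occur are thus $(k,k,k)$, $(k,k,k+2)$ and $(k,k+2,k+2)$.

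In particular, each Taylor coefficient of $\Phi_i$ in $x$ is a finite sum. The limits below can therefore be taken term by term.

**First sum rule.** For $x_1\to\infty$, spins 1 and 2 are locked together over an interval of relative field of length $x_1$. The coefficient of $x_1$ in $\Phi_i$ is then $c_i$ times the sign average of $\mathcal Q_2(x_2+x)$. By Eqs. (S3) and (S6), $R_i(1,X',X'')=c_i(\mathcal DX',X'')$.

The selection rule allows three coefficients for each $k$, and this identity fixes two of them. With $\bar X_k=(X_k+X_{k+2})/2$, the general solution is
$$R_i=-c_i\sum_k\frac{\bar X\,\delta X'\delta X''+\delta X\,\bar X'\delta X''+\delta X\,\delta X'\bar X''+e_k\,\delta X\,\delta X'\delta X''}{n_{k+1}},\tag{S8}$$
where every sequence is evaluated at $k$ and the $e_k$ remain to be found.

**Second sum rule.** Let $\Psi_i(x)$ be the coefficient of $x_1x_2e^{-2x_1-2x_2}$ in $\Phi_i$, and let $E_k=k(k-1)$. By Eq. (S3),
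$$\Psi_i(x)=4c_i+R_i\big(E,E,\mathcal Q(x)\big).\tag{S9}$$

We now compute $\Psi_i$ directly. Label configurations by $(1+\sigma)/2$, and give the aligned ones, 111 and 000, weights $p$ and $\bar p=1-p$. The other Boltzmann weights obey
$$z_{100}z_{011}=p\bar p\,e^{-2x_1-2x},\qquad z_{110}z_{001}=p\bar p\,e^{-2x_2-2x},$$
$$z_{101}=e^{2x}z_{100}z_{001}/\bar p,\qquad z_{010}=e^{2x}z_{011}z_{110}/p .$$

The factor $x_1x_2$ comes from the region where the aligned configurations dominate. There the fields $y_1$ and $y_3$ range over intervals of lengths $x_1$ and $x_2$, and the total field has measure $dp/(2p\bar p)$. Only monomials in the $z$'s that are independent of $y_1$ and $y_3$ contribute.

At the required order these are $z_{101}z_{010}$, the monomial $z_{101}z_{011}z_{110}$ and its mirror image, and $z_{100}z_{011}z_{110}z_{001}$. Hence
$$\Psi_i=a_0+a_2\cosh2x+a_4\cosh4x,$$
with
$$a_0=\frac12\int_0^1dp\;\partial_{101}\partial_{010}O_i,\qquad a_2=\int_0^1dp\;p\,\partial_{101}\partial_{011}\partial_{110}O_i .$$
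The derivatives are taken with respect to the $z$'s, at $z=0$. Eq. (S9) at $x=0$ gives $a_4=4c_i-a_0-a_2$.

At $z=0$ one has $C_{ij}=4p\bar p$ and $C_{123}=8p\bar p(\bar p-p)$. Consider a derivative with respect to $l$ configurations whose labels add up to $(N_1,N_2,N_3)$, and set $d_j=N_j-lp$. Differentiating the cumulant generating function gives
$$\partial^lC_{ij}=4(-1)^{l-1}(l-1)!\,(d_id_j-lp\bar p),$$
$$\partial^lC_{123}=8(-1)^{l-1}(l-1)!\,\big[d_1d_2d_3-lp\bar p\,(d_1+d_2+d_3+\bar p-p)\big].$$
The product rule then yields
$$\begin{aligned}
\partial_{101}\partial_{010}O_1&=448\,p^2\bar p^2\,(6p\bar p-1),\\
\partial_{101}\partial_{010}O_2&=64\,p\bar p\,(-1+24p\bar p-84p^2\bar p^2),\\
\partial_{101}\partial_{011}\partial_{110}O_1&=64\,\bar p^2(\bar p^4-15p\bar p^3+111p^2\bar p^2-191p^3\bar p+18p^4),\\
\partial_{101}\partial_{011}\partial_{110}O_2&=128\,p\bar p\,(20\bar p^4-131p\bar p^3+141p^2\bar p^2-43p^3\bar p+p^4).
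\end{aligned}$$
After integration, $(a_0,a_2,a_4)/c_i$ equals $(2,-15,17)$ for $i=1$ and $(2,-20,22)$ for $i=2$.

**Solution.** Heine's expansion of $1/(\coth x\mp1)$ and Eq. (S2) give, with sums over even $k$,
$$\sum_k(2k-1)\mathcal Q_k=\sinh^2x,\qquad \sum_k(2k-1)E_k\mathcal Q_k=2\sinh^2x\cosh2x .$$
The coefficient of $\mathcal Q_k$ in $\Psi_i$ is therefore
$$(2k-1)(2a_2+4a_4+2a_4E_k).$$

Set $\varkappa_k=k(k+1)$ and $Y_k=\varkappa_k[\varkappa_k+1+(2k+1)e_k]$, with $Y_0=0$. According to Eq. (S8), the same coefficient is
$$4c_i\,[Y_k-Y_{k-2}-(2k-1)(E_k+3)].$$
Equating the two expressions gives a first-order recursion for $Y_k$. It telescopes, because
$$\varkappa_k-\varkappa_{k-2}=2(2k-1),\qquad \varkappa_k^2-\varkappa_{k-2}^2=4(2k-1)(E_k+1).$$
Its unique solution is
$$e_k=\frac{A_i\,k(k+1)+\frac12}{2k+1},\qquad A_i=\frac{a_4/c_i-6}8 ,$$
so that $A_1=11/8$ and $A_2=2$. Summing $gR_i/(\vartheta c_i)$ over the lengths gives Eq. (10).

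## 3. Analytical tests

**Zero temperature.** For $\vartheta\to0$, the sums in Eqs. (S7) and (S8) become integrals over $s$:
$$\frac{S_2}\vartheta\to-\frac{LL'}{L+L'},\qquad \frac{R_i}{\vartheta c_i}\to-\frac{LL'+LL''+L'L''}{L+L'+L''}.$$
These are the two loop amplitudes obtained in ref. [10] from ground-state arguments.

**Replicon limit.** For $\mu_2\ll\vartheta$, the terms of Eqs. (9) and (10) that contain only the replicon propagator are
$$\Gamma\supset\frac35\,\frac g\vartheta\int_qG_2G_2,\qquad V_1\supset\frac3{10}\,\frac g\vartheta\int_qG_2^3,\qquad V_2\supset\frac65\,\frac g\vartheta\int_qG_2^3 .$$
In the Bray–Roberts theory [2, 4], the corresponding three coefficients are
$$-(4w_1^2-16w_1w_2+11w_2^2),$$
$$(14w_1^3-36w_1^2w_2+18w_1w_2^2+w_2^3)/w_1,$$
$$24w_1^2-60w_1w_2+34w_2^2 .$$
Normalizing the tree vertex by the two-point amplitude $b_2=4/3$ gives
$$w_1^2=\frac{c_1^2}{b_2^3}\,\frac g\vartheta=\frac{12}{25}\,\frac g\vartheta,\qquad w_2=\frac{w_1}2 .$$
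The three coefficients become $\frac54w_1^2$, $\frac58w_1^2$ and $\frac52w_1^2$, that is, $\frac35$, $\frac3{10}$ and $\frac65$ times $g/\vartheta$. All three agree with our result, and none of them was used in deriving it.
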